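\documentclass[aps,prd,amsmath,amssymb,floatfix]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{One-loop limit on the semi-annihilation of $Z_3$ scalar dark matter in Type-II seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semi-annihilation of $Z_3$ scalar singlet dark matter (DM) in the type-II seesaw model, where a tree-level fit to cosmic rays has limited the fraction $N_1$ of the channel $SS\to S^*h$ to $3\%$ for a DM mass of 3 TeV.
We calculate the complete one-loop corrections from the DM self-couplings to annihilation and semi-annihilation at threshold.
The cubic term enhances the first process and suppresses the second, so that their ratio has a maximum.
At this order, a global $Z_3$-symmetric vacuum implies $N_1<3.92\,\eta\,v_0^2/M_S^2$ for any DM mass $M_S\geq1$ TeV, where $\eta$ is the share of Standard Model states in annihilation. The coefficient is optimal to $2\%$.
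At 3 TeV this gives $N_1<2.6\%$ without any cosmic-ray input and $N_1<0.6\%$ with the input that previously gave $3\%$. The relic density and the LZ limit give $N_1\lesssim0.3\%$.
We also calculate the three-body channels $SS\to S^*HH^\dagger$ and $S^*\Delta\Delta^\dagger$, which were left out before and exceed the two-body channel at this mass. All semi-annihilation channels together make up less than $3.7\%$ in the region selected by cosmic rays, where the tree-level value reaches $15\%$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The Standard Model (SM) accounts neither for dark matter (DM) \cite{Planck} nor for neutrino masses. A scalar triplet $\Delta$ supplies the latter through the type-II seesaw mechanism \cite{typeII}, and a complex singlet $S$ protected by a $Z_3$ symmetry is a simple thermal DM candidate \cite{Ma,Belanger}. What separates $Z_3$ from $Z_2$ is the cubic term $\mu_3S^3$. It allows semi-annihilation \cite{Hambye,DEramo}, in which two DM particles turn into one. It is therefore important to know how large this process can be.

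The $Z_3$ singlet has been examined by several groups. Ref.~\cite{Belanger} bounds $\mu_3$ by the depth of the electroweak vacuum, and Ref.~\cite{Athron} performs a global fit. Ref.~\cite{Hektor} adds unitarity at finite energy, the one-loop effective potential and early kinetic decoupling. Cosmic-ray signals of semi-annihilation with other mediators are treated in Refs.~\cite{Diaz,Manconi}. The singlet studies use tree-level cross sections and keep $SS\to S^*h$ as the only semi-annihilation channel. Ref.~\cite{Cai} points out by power counting that $2\to3$ channels become competitive for DM masses of about 3 TeV, and concentrates on $2\to2$ processes. For the singlet without a cubic term, the one-loop corrections to annihilation are given in Ref.~\cite{Escudero}.

On the other hand, a singlet that annihilates into seesaw triplets produces mostly leptons, and can explain the cosmic electron-positron excess \cite{leptophilic}. Qi and Sun \cite{Qi} combined this mechanism with the $Z_3$ symmetry, and theirs is the work closest to ours. For $M_S=3$ TeV and $M_\Delta=0.9$ TeV they found that the antiproton and electron-positron spectra restrict the fraction $N_1$ of $SS\to S^*h$ to less than $3\%$.

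In this paper we improve that limit by a factor of five with the same data, and extend it to all DM masses above 1 TeV and to the three-body channels. The main observation is that the expansion parameter of the cubic term, $9\mu_3^2/(16\pi^2M_S^2)$, is about $0.7$ at the point where the tree-level limit is reached. We therefore calculate both rates at next-to-leading order (NLO) in the DM self-couplings, which to our knowledge has not been done before. Our limits are analytic inequalities for these NLO cross sections at threshold. They are not all-order statements, and we take the cosmic-ray fit from Ref.~\cite{Qi} without repeating it.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:constraint} collects the theoretical constraints. The cross sections and the limits are derived in Sec.~\ref{sec:pheno}, and Sec.~\ref{sec:sum} is a summary. The loop calculation and the required integrals are in the appendices.

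\section{The model framework}
\label{sec:model}

The fields added to the SM are a triplet $\Delta$ of hypercharge $Y=2$ and a singlet $S$. Only the singlet transforms under $Z_3$, as $S\to e^{2\pi i/3}S$. In the notation of Ref.~\cite{Qi} the potential is
\begin{equation}\label{pot}
{\cal V}={\cal V}_{\rm nonDM}(H,\Delta)+\mu_S^2|S|^2+\lambda_S|S|^4+\frac{\mu_3}{2}(S^3+S^{\dagger3})
+|S|^2\left[\lambda_{SH}H^\dagger H+\lambda_{S\Delta}{\rm Tr}(\Delta^\dagger\Delta)\right],
\end{equation}
with $\mu_3\geq0$. The explicit form of the seesaw potential ${\cal V}_{\rm nonDM}$ is not needed. Its minimum is at $v_0=246.22$ GeV and $v_\Delta\sim1$ eV, so the triplets decay to leptons and $v_\Delta$ can otherwise be neglected. We take $M_h=125$ GeV, a common triplet mass $M_\Delta<M_S$, and $M_S\geq1$ TeV, where $M_S^2=\mu_S^2+\lambda_{SH}v_0^2/2$.

Let $J$ be the square bracket in Eq.~(\ref{pot}) minus its vacuum value. The DM then couples to all other fields through the single term $|S|^2J$. The spectral density of $J$ is defined by
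$\sum_X(2\pi)^4\delta^4(q-p_X)|\langle X|J|0\rangle|^2=2\pi\rho(q^2)$.
The one-particle state has $\langle h|J|0\rangle=\lambda_{SH}v_0$. Each complex scalar of mass $m$ adds its squared coupling times the phase space $\sqrt{1-4m^2/q^2}/(8\pi)$ to the sum. There are two such scalars in $H$ and three in $\Delta$, and thus
\begin{equation}\label{rho}
\rho(q^2)=\lambda_{SH}^2v_0^2\,\delta(q^2-M_h^2)
+\frac{1}{16\pi^2}\left[2\lambda_{SH}^2+3\lambda_{S\Delta}^2\sqrt{1-\frac{4M_\Delta^2}{q^2}}\;\theta(q^2-4M_\Delta^2)\right].
\end{equation}
The term $2\lambda_{SH}^2$ describes $W^+W^-$, $ZZ$ and $hh$ by the Goldstone equivalence theorem, with SM masses neglected. We denote these states by $HH^\dagger$.

We will use the parameters
\begin{equation}\label{par}
a=\frac{9\mu_3^2}{16\pi^2M_S^2},\qquad
\ell=\frac{\lambda_S}{16\pi^2},\qquad
\eta=\frac{2\lambda_{SH}^2}{2\lambda_{SH}^2+3\lambda_{S\Delta}^2\beta_\Delta},\qquad
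\beta_\Delta=\sqrt{1-\frac{M_\Delta^2}{M_S^2}} .
\end{equation}
Here $\eta\in[0,1]$ is the share of SM final states in $SS^*$ annihilation. Amplitudes are kept to first order in $J$, and corrections to first order in $a$ and $\ell$. The mass $M_S$ is the pole mass and $3\mu_3$ is the cubic vertex with all legs on shell. The portal couplings are defined with on-shell DM at zero momentum transfer, as in the ``OS-DD'' scheme of Ref.~\cite{Escudero}, so that direct detection keeps its tree-level form.

\section{Constraints}
\label{sec:constraint}

\subsection{Perturbativity and perturbative unitarity}

As in Refs.~\cite{Belanger,Hektor,Qi} we require $\lambda_S\leq\pi$. Our derivation uses only the weaker consequence $\ell<1/16$.

The $s$-wave elastic amplitudes of the singlet are given in Ref.~\cite{Hektor}. For vanishing portal couplings and $r=s/M_S^2$ they read
\begin{equation}\label{pw}
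a_0^{SS^*}=\pi\,\frac{a\ln(r-3)-4\ell(r-4)}{\sqrt{r(r-4)}},\qquad
a_0^{SS}=-\frac{\pi}{2}\sqrt{1-\frac4r}\left(4\ell+\frac{a}{r-1}\right).
\end{equation}
The condition $|a_0^{SS^*}|\leq1/2$ is strongest near $r=5$, and gives $\mu_3^2\lesssim11.0\,M_S^2$ for $\lambda_S=\pi$. We do not impose it. It serves for comparison, and Eq.~(\ref{pw}) provides a check of the loop calculation.

\subsection{Globality of the $Z_3$-symmetric vacuum}

Hold $H$ and $\Delta$ at their vacuum values and put $S=-\sigma$ with $\sigma>0$. The potential changes by $\sigma^2(M_S^2-\mu_3\sigma+\lambda_S\sigma^2)$. If the $Z_3$-symmetric vacuum is the global one, this is never negative. Whatever the other couplings are, it follows that
\begin{equation}\label{vac}
\mu_3^2\leq4\lambda_SM_S^2,\qquad\text{that is,}\qquad \ell\geq\frac{a}{36}.
\end{equation}
This is the bound of Ref.~\cite{Belanger}. Conversely, suppose that the portal couplings are non-negative and $\mu_3^2\leq4\lambda_S\mu_S^2$. Then ${\cal V}\geq{\cal V}_{\rm nonDM}$ everywhere, so Eq.~(\ref{vac}) can be saturated up to terms of relative order $\lambda_{SH}v_0^2/M_S^2$. In the NLO limits $\ell$ appears only inside one-loop terms, and loop corrections to Eq.~(\ref{vac}) are of higher order.

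\section{Phenomenology}
\label{sec:pheno}

\subsection{Two-body and three-body semi-annihilation}

The density $n=n_S=n_{S^*}$ evolves according to \cite{Belanger}
\begin{equation}
\frac{dn}{dt}+3Hn=-\langle\sigma_Av\rangle(n^2-\bar n^2)-\frac12\langle\sigma_Sv\rangle(n^2-n\bar n),
\end{equation}
where $H$ is here the Hubble rate and $\bar n$ is the equilibrium density. The cross sections $\sigma_A$ and $\sigma_S$ belong to $SS^*\to X$ and $SS\to S^*X$, summed over all states $X$ of SM and triplet particles. Both proceed in the $s$ wave, and we evaluate them at threshold.

At first order in $J$, each amplitude is $\langle X|J|0\rangle$ times a matrix element of $|S|^2$. This factorization is familiar for annihilation through the Higgs portal \cite{Burgess}. For $S(p)S(p)\to S^*(p')X(q)$, let $x=q^2/M_S^2\in[0,1]$. At tree level $J$ is attached to one of the three legs of the cubic vertex. Since $p\cdot p'=(5-x)M_S^2/4$, the squared momenta of the internal line, in units of $M_S^2$, are
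\begin{equation}\label{ri}
r_1=4,\qquad r_2=r_3=t\equiv\frac{x-1}{2}.
\end{equation}
The three diagrams add up to $-3\mu_3F(x)/M_S^2$, with
\begin{equation}
F(x)=-\sum_{i=1}^3\frac{1}{r_i-1}=\frac{4}{3-x}-\frac13 .
\end{equation}
The $S^*X$ phase space at fixed $x$ is $\Phi(x)/(8\pi)$, where $\Phi(x)=\frac14\sqrt{(1-x)(9-x)}$. Dividing by the flux factor $4M_S^2$, we obtain
\begin{equation}\label{xs}
\sigma_Av=\frac{\pi\rho(4M_S^2)}{2M_S^2}\,K_A,\qquad
\sigma_Sv=\frac{9\mu_3^2}{32\pi M_S^4}\int_0^1dx\,\rho(xM_S^2)\,\Phi(x)F^2(x)K_S(x).
\end{equation}
The factors $K_A$ and $K_S$ contain the loop corrections and equal one at tree level.

The three terms of Eq.~(\ref{rho}) split $R\equiv\sigma_S/(2\sigma_A)$ into $R_h+R_H+R_\Delta$, for the final states $S^*h$, $S^*HH^\dagger$ and $S^*\Delta\Delta^\dagger$:
\begin{align}
R_h&=4\pi^2\eta\,\frac{v_0^2}{M_S^2}\,\Phi(x_h)F^2(x_h)\,\frac{aK_S(x_h)}{K_A},\label{Rh}\\
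R_H&=\frac{\eta}{2}\int_0^1dx\,\Phi F^2\,\frac{aK_S}{K_A},\label{RH}\\
R_\Delta&=\frac{1-\eta}{2\beta_\Delta}\int_{x_\Delta}^1dx\,\sqrt{1-\frac{x_\Delta}{x}}\;\Phi F^2\,\frac{aK_S}{K_A}.\label{RD}
\end{align}
Here $x_h=M_h^2/M_S^2<0.016$ and $x_\Delta=4M_\Delta^2/M_S^2$, and $R_\Delta=0$ if $x_\Delta\geq1$. The two-body fraction and the total semi-annihilation fraction are
\begin{equation}
N_1=\frac{R_h}{1+R},\qquad N_{\rm semi}=\frac{R}{1+R}.
\end{equation}
The quantity called $N_1$ in Ref.~\cite{Qi} is $R_h/(1+R_h)$. An upper limit on $R_h$ applies to either definition.

As a test, we set $K_A=K_S=1$, drop the three-body channels, and take the largest allowed couplings $\lambda_S=\pi$ and $\mu_3=2\sqrt\pi M_S$. Then $a=9/(4\pi)=0.716$. Table~\ref{tab:check} shows that the threshold formulas reproduce the micrOMEGAs results of Ref.~\cite{Qi} to about one percentage point.

\begin{table}[htbp]
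\centering
\begin{tabular}{lccccc}
\hline\hline
$\lambda_{SH}$&0.30&0.40&0.50&0.60&0.70\\
$\lambda_{S\Delta}$&1.04&1.01&0.98&0.95&0.88\\
\hline
$N_1$ (\%), Ref.~\cite{Qi}&0&1&2&3&4\\
$N_1$ (\%), Eq.~(\ref{xs})&0.8&1.4&2.2&3.0&4.2\\
$N_2$ (\%), Ref.~\cite{Qi}&94&90&84&76&66\\
$N_2$ (\%), Eq.~(\ref{xs})&93.8&88.9&82.8&75.8&66.4\\
$32\pi M_S^2(\sigma_A+\sigma_S/2)v$&3.30&3.29&3.32&3.41&3.34\\
\hline\hline
\end{tabular}
\caption{Tree-level two-body results for the relic density points of Ref.~\cite{Qi}, with $M_S=3$ TeV and $M_\Delta=0.9$ TeV. $N_2$ is the fraction of annihilation into triplets.}
\label{tab:check}
\end{table}

The three-body channels are governed by the integral
\begin{equation}\label{I}
I(y)=\int_y^1dx\,\sqrt{1-\frac yx}\;\Phi F^2,\qquad
I(0)=\frac{22}{9}\ln2+\frac{8\pi}{3\sqrt3}-\frac{139}{24}=0.7395,\qquad I(0.36)=0.278,
\end{equation}
which is evaluated in Appendix~\ref{appB}. Unlike $R_h$, they are not suppressed by $v_0^2/M_S^2$. At tree level $R_H$ exceeds $R_h$ once $M_S>\pi v_0\sqrt{6/I(0)}=2.2$ TeV, in line with the estimate of Ref.~\cite{Cai}. For the masses and self-couplings of Table~\ref{tab:check},
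\begin{equation}\label{tree}
R_h=0.143\,\eta,\qquad R_H=0.265\,\eta,\qquad R_\Delta=0.104\,(1-\eta)\qquad\text{(tree level)}.
\end{equation}
The point $\lambda_{SH}=0.6$, which defines the $3\%$ limit, therefore has $N_{\rm semi}=14.6\%$ at tree level.

\subsection{One-loop corrections}

The one-loop vertices are derived in Appendix~\ref{appA}. They involve the functions
\begin{align}
B(r)&=-\int_0^1dy\,\ln[1-ry(1-y)],\qquad E(r)=\frac{B(r)-B(1)}{r-1},\label{BE}\\
C(r,x)&=\int_{\alpha_i\geq0}\frac{d^3\alpha\;\delta(1-\alpha_1-\alpha_2-\alpha_3)}{1-\alpha_1\alpha_2-r\,\alpha_2\alpha_3-x\,\alpha_1\alpha_3},\label{C}
\end{align}
and the constant $c=2\pi/(3\sqrt3)=1.20920$. As usual at NLO, each cross section is the tree term plus its interference with the one-loop term. The result is
\begin{equation}\label{K}
K_A=1+2ca-16\ell,\qquad K_S(x)=1-2\,\frac{aU(x)+\ell W(x)}{F(x)},
\end{equation}
where
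\begin{align}
U(x)&=\sum_{i=1}^3\frac{1}{r_i-1}\left[C(r_i,x)-\frac{1+E(r_i)}{2}\right],\label{U}\\
W(x)&=\sum_{i=1}^3\left[4C(r_i,x)-2E(r_i)\right]+4F(x)B(x).\label{W}
\end{align}
For the two-body channel $x\simeq0$, and these functions take the values
\begin{equation}\label{U0}
U(0)=\frac12-\frac{3c}{4}+\frac43\ln2-\frac49\ln^22=0.3038,\qquad
W(0)=\frac{8\pi^2}{9}+3c-8\ln2+\frac83\ln^22=8.137 .
\end{equation}

The cubic term moves the two rates in opposite directions. In annihilation, $S$ and $S^*$ attract each other by exchanging a DM particle, which is a short-range version of the Sommerfeld effect \cite{Hisano}. In semi-annihilation both self-couplings reduce the rate over the whole phase space. More precisely, we show in Appendix~\ref{appB} that $U\geq uF$ and $W\geq wF$, with
\begin{equation}\label{uw}
(u,w)=(0.30,\,8)\quad\text{for }0\leq x\leq0.016,\qquad
(u,w)=(0.18,\,6.3)\quad\text{for }0\leq x\leq1 .
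\end{equation}
At $\lambda_S=\pi$ and $\mu_3=2\sqrt\pi M_S$ we find $K_A=2.41$ and $K_S(0)=0.24$. The tree-level fractions at this point are thus not reliable.

The effect of $\mu_3$ also survives at large mass, where the two-body tree-level treatment makes the $Z_3$ and $Z_2$ singlet models coincide \cite{Hektor}. For $\lambda_{S\Delta}=0$ and $M_S\gg4\pi v_0$, the cubic term multiplies the total rate by $1+[2c+I(0)/2]a=1+2.79\,a$ to first order, at fixed direct detection cross section.

\subsection{Upper limit on the semi-annihilation fraction}

The self-couplings enter Eqs.~(\ref{Rh})--(\ref{RD}) only through $aK_S/K_A$, which we now maximize. By Eq.~(\ref{vac}) we can write $\ell=a/36+z$ with $0\leq z<1/16$. Put $\tilde c=c-2/9=0.98698$ and $\tilde u=u+w/36$. Equations~(\ref{K}) and (\ref{uw}) become
\begin{equation}\label{Kz}
K_A=1+2\tilde ca-16z>0,\qquad K_S\leq1-2\tilde ua-2wz .
\end{equation}
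Define
\begin{equation}\label{k}
k=\frac{1}{2\left(\sqrt{\tilde u+\tilde c}+\sqrt{\tilde u}\right)^2},
\end{equation}
which solves $1-2\tilde ck=\sqrt{8\tilde uk}$. Then
\begin{align}
kK_A-aK_S&\geq2\tilde ua^2+k(1-16z)-a\sqrt{8\tilde uk}+2wza\nonumber\\
&\geq a\sqrt{8\tilde uk}\left(\sqrt{1-16z}-1\right)+2wza\nonumber\\
&\geq2az\left(w-8\sqrt{8\tilde uk}\right).\label{chain}
\end{align}
The second line is the arithmetic-geometric mean inequality applied to the first two terms, and the third uses $\sqrt{1-16z}\geq1-16z$.

The first pair in Eq.~(\ref{uw}) has $\tilde u=0.5222$, $k=0.13134$ and $8\sqrt{8\tilde uk}=5.93<8$. The second has $\tilde u=0.355$, $k=0.16247$ and $8\sqrt{8\tilde uk}=5.43<6.3$. In both cases the last line of Eq.~(\ref{chain}) is non-negative. Hence, for all allowed $\mu_3$ and $\lambda_S$,
\begin{equation}\label{sat}
\frac{aK_S(x_h)}{K_A}<0.1314,\qquad \frac{aK_S(x)}{K_A}<0.163\quad(0\leq x\leq1),
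\end{equation}
to be compared with $0.716$ at tree level.

For $x_h<0.016$ we have $\Phi F^2<\frac34\times1.006$. Inserting Eq.~(\ref{sat}) into Eq.~(\ref{Rh}) gives our main result,
\begin{equation}\label{main}
N_1\leq R_h\leq3.92\,\eta\,\frac{v_0^2}{M_S^2}\simeq0.0264\,\eta\left(\frac{3\ {\rm TeV}}{M_S}\right)^2 .
\end{equation}
Even for $\eta=1$, that is, without any cosmic-ray information, it lies below $3\%$ at 3 TeV. In the same way,
\begin{equation}\label{main3}
R_H\leq0.0603\,\eta,\qquad R_\Delta\leq0.0815\,(1-\eta)\,\frac{I(x_\Delta)}{\beta_\Delta}.
\end{equation}
Since $\sqrt{1-x_\Delta/x}\leq\beta_\Delta$ for $x\leq1$, we have $I(x_\Delta)/\beta_\Delta\leq I(0)$. For any triplet mass and any ratio of the portal couplings, the total therefore obeys
\begin{equation}\label{mainall}
N_{\rm semi}\leq R<0.061+0.027\left(\frac{3\ {\rm TeV}}{M_S}\right)^2 .
\end{equation}

The coefficient in Eq.~(\ref{main}) is optimal to $2\%$. On the line $\ell=a/36$, Eq.~(\ref{U0}) gives $aK_S(0)/K_A=0.130$ at $a=0.35$, which corresponds to a coefficient of $3.86$. This point has $\mu_3\simeq2.5M_S$ and $\lambda_S\simeq1.54$. It respects unitarity, with $a_0^{SS^*}\simeq0.29$ at $r=5$.

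We next comment on the accuracy. At the maximum, the one-loop terms change the annihilation and semi-annihilation amplitudes by $+35\%$ and $-19\%$. An indication of higher orders comes from treating them differently on the line $\ell=a/36$. Squaring the one-loop amplitudes without truncation changes the maximum from $0.130$ to $0.128$, and expanding the ratio $K_S/K_A$ to first order changes it to $0.082$. Our prescription gives the weakest limit of the three. Close to $a=0.716$ the loop term in $K_A$ exceeds the tree term, and no fixed-order result, including ours, is dependable there.

The other neglected effects are smaller. Thermal motion at freeze-out, $T\simeq M_S/25$, gives relative corrections of order $T/M_S$, or $T/(M_S-2M_\Delta)$ for the triplet channel. The latter is $0.1$ for the masses of Table~\ref{tab:check}. SM masses change $R_H$ at relative order $(m_t^2/M_S^2)\ln(M_S^2/m_t^2)$. Loops of the portal couplings are expected at the level of a few percent for couplings of order one, as found for annihilation in Ref.~\cite{Escudero}.

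\subsection{Relic density and direct detection constraint}

The observed abundance fixes $\sigma_0\equiv(\sigma_A+\sigma_S/2)v$, with only a weak dependence on the mass and on the semi-annihilation fraction \cite{BelangerZN}. The last row of Table~\ref{tab:check} gives
\begin{equation}
\sigma_0\simeq\frac{3.3}{32\pi(3\ {\rm TeV})^2}=4.3\times10^{-26}\ {\rm cm^3\,s^{-1}},
\end{equation}
which is the standard value for DM that is not its own antiparticle. From Eq.~(\ref{xs}),
\begin{equation}\label{N1dd}
N_1=\frac{\lambda_{SH}^2}{16\pi M_S^2\sigma_0}\;4\pi^2\frac{v_0^2}{M_S^2}\,\Phi(x_h)F^2(x_h)\;aK_S(x_h).
\end{equation}
Equation~(\ref{Kz}) implies $aK_S(x_h)\leq a(1-2\tilde ua)\leq1/(8\tilde u)<0.24$, so that $N_1\leq0.03\,\lambda_{SH}^2(3\ {\rm TeV}/M_S)^4$.

The spin-independent cross section is $\sigma_{\rm SI}=\lambda_{SH}^2f_N^2M_N^4/(4\pi M_h^4M_S^2)$, with nucleon mass $M_N$ and $f_N\simeq0.3$. Above 1 TeV, the $90\%$ C.L. limit of LZ \cite{LZ} on this cross section amounts to $|\lambda_{SH}|\lesssim10\,(M_S/30\ {\rm TeV})^{3/2}$ \cite{Escudero}. Equivalently, $\lambda_{SH}^2\lesssim0.1\,(M_S/3\ {\rm TeV})^3$. We conclude that
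\begin{equation}\label{LZ}
N_1\lesssim0.3\%\times\frac{3\ {\rm TeV}}{M_S}.
\end{equation}
This limit holds whether or not DM causes the electron-positron excess. Squaring the one-loop amplitude without truncation would replace $1/(8\tilde u)$ by $4/(27\tilde u)$ and raise it to $0.35\%$. At tree level the same data give $0.87\%$ at 3 TeV, or $0.76\%$ with the unitarity condition of Ref.~\cite{Hektor}. The tenfold gain over Ref.~\cite{Qi} thus comes in roughly equal parts from the newer data and from the loop correction.

\subsection{Antiproton spectrum and electron-positron flux}

Antiprotons come mainly from annihilation into SM bosons, and hard electrons and positrons from annihilation into triplets. The boost factor and $K_A$ multiply both rates equally. A simultaneous fit therefore restricts their ratio, which is $\eta/(1-\eta)$. For $M_S=3$ TeV and $M_\Delta=0.9$ TeV, the fit of Ref.~\cite{Qi} requires $\lambda_{SH}<0.6$, at which point $\lambda_{S\Delta}=0.95$. By Eq.~(\ref{par}) this means $\eta<0.22$.

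We adopt this value. Semi-annihilation gives a subleading part of each flux, so a new fit could shift it somewhat, but our limits on $R$ are linear in $\eta$ and are easily rescaled. Equations~(\ref{main}) and (\ref{main3}) give $R_h\leq0.0264\,\eta$ and $R\leq0.0867\,\eta+0.0238\,(1-\eta)$ for these masses. Hence
\begin{equation}\label{CR}
N_1<0.6\%,\qquad N_{\rm semi}<3.7\% .
\end{equation}
The first number replaces the $3\%$ of Ref.~\cite{Qi}. Imposing finite-energy unitarity on the tree-level result would lower that number only to $2.7\%$.

Table~\ref{tab:res} collects the results. Its first row shows that semi-annihilation does not disappear for leptophilic DM. The channel $SS\to S^*\Delta\Delta^\dagger$ needs no Higgs coupling and its visible products are leptons, so an upper limit on $\lambda_{SH}$ cannot remove it.

\begin{table}[htbp]
\centering
\begin{tabular}{lcccc}
\hline\hline
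&\multicolumn{2}{c}{$R_h/(1+R_h)$}&\multicolumn{2}{c}{$N_{\rm semi}$}\\
&tree level&NLO&tree level&NLO\\
\hline
$\eta=0$ (leptophilic)&0&0&9.4\%&2.4\%\\
$\eta=0.22$ (cosmic-ray limit)&3.0\%&0.6\%&14.6\%&3.7\%\\
$\eta=1$ (no cosmic-ray input)&12.5\%&2.6\%&29.0\%&8.0\%\\
\hline\hline
\end{tabular}
\caption{Upper limits on the two-body fraction, as defined in Ref.~\cite{Qi}, and on the total semi-annihilation fraction, for $M_S=3$ TeV and $M_\Delta=0.9$ TeV. All entries assume $\lambda_S\leq\pi$ and Eq.~(\ref{vac}).}
\label{tab:res}
\end{table}

\section{Summary}
\label{sec:sum}

We have calculated the threshold annihilation and semi-annihilation rates of $Z_3$ singlet DM in the type-II seesaw model at one loop in the DM self-couplings. The cubic term strengthens annihilation, while the cubic and quartic terms both weaken semi-annihilation. With a global $Z_3$-symmetric vacuum, the NLO fraction consequently obeys Eq.~(\ref{main}) for the two-body channel and Eq.~(\ref{mainall}) for the sum of all channels.

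For $M_S=3$ TeV the limit on $N_1$ falls from $3\%$ to $0.6\%$ with unchanged cosmic-ray input, and to about $0.3\%$ with the relic density and LZ. At this mass most semi-annihilation goes into three-body states, and the total fraction is below $3.7\%$ in the region selected by cosmic rays. Setting $\eta=1$ gives the corresponding results for the $Z_3$ singlet without a triplet. The main remaining uncertainty is the two-loop correction in $\mu_3$, which we have not calculated.

\appendix
\section{One-loop vertices}
\label{appA}

We treat $J$ as an external field and expand the Euclidean action around a background $S$. The terms quadratic in the fluctuation $\phi$ are
\begin{equation}
\phi^\dagger(G^{-1}+Y)\phi+\frac12\left(Z\phi^2+Z^\dagger\phi^{\dagger2}\right),\qquad
Y=J+4\lambda_S|S|^2,\qquad Z=3\mu_3S+2\lambda_SS^{\dagger2},
\end{equation}
with $G^{-1}=-\partial^2+M_S^2$. Expanding the functional determinant gives
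\begin{equation}\label{Gamma}
\Gamma^{(1)}={\rm Tr}(GY)-\frac12{\rm Tr}(GYGY)-\frac12{\rm Tr}(GZ^\dagger GZ)+{\rm Tr}(GYGZ^\dagger GZ)+\dots
\end{equation}
Every omitted term contains at least four DM fields or at least two factors of $J$. Equation~(\ref{Gamma}) is therefore complete for our purpose.

A loop with two propagators and Minkowski momentum $p$ equals $[L+B(p^2/M_S^2)]/(16\pi^2)$, where $L$ is a divergent constant. A loop with three propagators and external invariants $M_S^2(1,r,x)$ equals $C(r,x)/(16\pi^2M_S^2)$. The four terms of Eq.~(\ref{Gamma}) act as follows.
\begin{itemize}
\item The first only shifts mass parameters.
\item The second gives the $JS^\dagger S$ vertex a bubble with coefficient $-4\lambda_S$.
\item The third gives the self-energy a bubble with coefficient $-9\mu_3^2/2$. It also gives the $SSS$ vertex one bubble for each leg, with coefficient $-6\mu_3\lambda_S$.
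\item The fourth gives the $JS^\dagger S$ vertex a triangle with coefficient $9\mu_3^2$. It also gives the $JSSS$ vertex one triangle for each DM leg, with coefficient $12\mu_3\lambda_S$.
\end{itemize}
We now impose the renormalization conditions of Sec.~\ref{sec:model}. With one DM leg at $p^2=rM_S^2$ in the first three vertices, and all other DM legs on shell,
\begin{align}
\Gamma_{S^\dagger S}(r)&=M_S^2(1-r)\left\{1+\frac a2\left[E(r)-E(1)\right]\right\},\\
\Gamma_{SSS}(r)&=3\mu_3\left[1-2\ell(r-1)E(r)\right],\\
\Gamma_{JS^\dagger S}(r,x)&=1+a\left[C(r,x)-C(1,0)\right]-4\ell B(x),\\
\Gamma_{JSSS}(x)&=\frac{12\mu_3\ell}{M_S^2}\sum_iC(r_i,x).
\end{align}
Appendix~\ref{appB} gives $B(4)=2$, $E(1)=c-1$, $C(1,0)=c/2$ and $C(1,4)=3c/2$. The annihilation amplitude is then
\begin{equation}\label{Aann}
\Gamma_{JS^\dagger S}(1,4)=1+ca-8\ell .
\end{equation}
To the same order, the semi-annihilation amplitude is
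\begin{equation}\label{Asemi}
\Gamma_{JSSS}-\sum_i\frac{\Gamma_{JS^\dagger S}(r_i,x)\,\Gamma_{SSS}(r_i)}{\Gamma_{S^\dagger S}(r_i)}
=-\frac{3\mu_3}{M_S^2}\left[F-aU-\ell W\right],
\end{equation}
with $U$ and $W$ as in Eqs.~(\ref{U}) and (\ref{W}). Both amplitudes are real, and squaring them yields Eq.~(\ref{K}).

Unitarity gives an independent check of the signs and symmetry factors. Above threshold, ${\rm Im}\,\Gamma_{JS^\dagger S}(1,r)$ must equal $a_0^{SS^*}(r)$ of Eq.~(\ref{pw}). A dispersion relation subtracted at $r=0$ then gives
\begin{equation}
\Gamma_{JS^\dagger S}(1,4)-1=4\int_4^\infty dr\,\frac{a\ln(r-3)-4\ell(r-4)}{[r(r-4)]^{3/2}}
=2a\int_0^1\frac{y\,dy}{1-y+y^2}-8\ell=ca-8\ell ,
\end{equation}
where we integrated the logarithm by parts and put $r=2+y+1/y$. This agrees with Eq.~(\ref{Aann}).

In Eq.~(\ref{Asemi}), the terms with a cut in $r_i$ combine into
\begin{equation}
\frac{3\mu_3}{M_S^2}\left(4\ell+\frac{a}{r_i-1}\right)\left[C(r_i,x)-\frac{B(r_i)}{2(r_i-1)}\right].
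\end{equation}
For $r_1>4$ one has ${\rm Im}\,B=\pi\sqrt{1-4/r_1}$, and ${\rm Im}\,C$ is ${\rm Im}\,B$ times the angular average of $1/(1-r_2)$. The imaginary part is thus $a_0^{SS}$ times the $s$-wave tree amplitude, as unitarity requires.

\section{Formulas}
\label{appB}

\subsection{Special values}

The moments $\int_0^1y^n\,dy/(1-y+y^2)$ for $n=0,1,2$ are $c$, $c/2$ and $1-c/2$. Direct integration of Eq.~(\ref{BE}) gives $B(1)=2-3c/2$, $B(4)=2$ and $B(-1/2)=2-3\ln2$. Therefore
\begin{equation}
E(-\tfrac12)=2\ln2-c=0.17709,\quad E(0)=2-\frac{3c}{2}=0.18620,\quad E(1)=c-1,\quad E(4)=\frac c2 .
\end{equation}

The function $C$ is symmetric in its two arguments. Expanding Eq.~(\ref{C}) at $x=0$ and integrating term by term, we find
\begin{equation}
C(r,0)=\frac{f(r)-f(1)}{r-1},\qquad f(r)=\sum_{n\geq0}\frac{(n!)^2\,r^{n+1}}{(2n+2)!}=2\arcsin^2\frac{\sqrt r}{2}.
\end{equation}
In particular,
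\begin{equation}
C(4,0)=\frac{4\pi^2}{27}=1.46216,\qquad C(-\tfrac12,0)=\frac{\pi^2}{27}+\frac{\ln^22}{3}=0.52569,\qquad C(1,0)=\frac c2=0.60460 .
\end{equation}
These values give Eq.~(\ref{U0}).

For $C(4,1)$ we put $\alpha_1=1-\xi$ and $\alpha_{2,3}=\xi(1\pm\zeta)/2$. The denominator becomes $D=1-\xi+\xi^2\zeta^2$, and
\begin{equation}
g(\xi)\equiv\int_0^1\frac{d\zeta}{D}=\frac{\arctan(\xi/\sqrt{1-\xi})}{\xi\sqrt{1-\xi}},\qquad
\int_0^1\frac{d\zeta}{D^2}=\frac{1}{2(1-\xi)}\left[\frac{1}{1-\xi+\xi^2}+g(\xi)\right].
\end{equation}
Setting $y=1-\xi$ and integrating the arctangent by parts gives
\begin{equation}
C(4,1)=\int_0^1\xi g\,d\xi=\int_0^1\frac{(1+y)\,dy}{1-y+y^2}=\frac{3c}{2},\qquad
\int_0^1\xi^2g\,d\xi=\int_0^1\frac{(1-y/3)(1+y)\,dy}{1-y+y^2}=\frac{3c}{2}-\frac13 .
\end{equation}
The slope at this point is
\begin{equation}
\partial_xC(4,x)\big|_{x=1}=\frac12\int_0^1d\xi\,\xi^2(1-\xi)\int_0^1\frac{d\zeta}{D^2}=\frac c4+\frac16=0.46897 .
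\end{equation}

\subsection{Lower limits on $U$ and $W$}

Write $C_s(x)=C(4,x)$ and $C_t(x)=C(t,x)$, with $t=(x-1)/2$. Equations~(\ref{U}) and (\ref{W}) read
\begin{equation}
U=\frac13\left[C_s-\frac12-\frac c4\right]+\frac{4}{3-x}\left[\frac{1+E(t)}{2}-C_t\right],\qquad
W=4C_s+8C_t-c-4E(t)+4FB(x).
\end{equation}
For $0\leq x\leq1$, the denominators in $C_s$ and $C_t$ are positive inside the integration region and decrease linearly with $x$. Both functions are therefore increasing and convex. Using the tangent of $C_s$ at $x=1$ and the chord of $C_t$, we get
\begin{equation}
C_s\geq1.4621,\qquad C_s\geq1.344+0.469x,\qquad 0.525\leq C_t\leq0.5257+0.0790x .
\end{equation}
Since $B$ is convex, $E$ is increasing and $B(x)\geq x/6$. Thus $0.1770\leq E(t)\leq0.18621$. The second term of $U$ is then at least
\begin{equation}
V(x)=\frac{4(0.0628-0.0790x)}{3-x}=0.316-\frac{0.6968}{3-x},
\end{equation}
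which is decreasing and concave. The function $F$ is increasing and convex, with $F\leq1+2x/3$.

For $x\leq0.016$ we have $F<1.0072$, and the first bound on $C_s$ gives
\begin{equation}
U\geq0.2199+V(0.016)>0.3023>0.30F,\qquad W\geq5.848+4.2-1.955=8.093>8F .
\end{equation}
On the whole interval the second bound on $C_s$ gives
\begin{equation}
U-0.18F\geq\frac{0.5417+0.469x}{3}+V(x)-0.18F(x).
\end{equation}
The right-hand side is concave. It equals $0.084$ at $x=0$ and $0.0045$ at $x=1$, so it is positive in between. Finally,
\begin{equation}
W-6.3F\geq7.621+1.876x-\left(6.3-\frac{2x}{3}\right)\left(1+\frac{2x}{3}\right)\geq1.321-1.658x+0.444x^2>0.1 .
\end{equation}
This proves Eq.~(\ref{uw}).

\subsection{Three-body integrals}

With $y=3-x$ and $Q=y^2+4y-12$,
\begin{equation}
I(0)=\frac1{36}\int_2^3dy\,\sqrt Q\left(1-\frac{24}{y}+\frac{144}{y^2}\right).
\end{equation}
The integrals of $\sqrt Q$, $\sqrt Q/y$ and $\sqrt Q/y^2$ are $15/2-8\ln2$, $3+2\ln2-3c$ and $-1+\ln2+c/2$. They combine into the value in Eq.~(\ref{I}).

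For $I(0.36)$, the substitution $x=0.68+0.32\cos\theta$ gives
\begin{equation}
I(0.36)=0.32^2\int_0^\pi d\theta\,\sin^2\theta\;{\cal G}(x),\qquad {\cal G}(x)=\frac{F^2(x)}{4}\sqrt{\frac{9-x}{x}} .
\end{equation}
The function ${\cal G}$ varies slowly, and equals $1.858$, $1.692$ and $1.662$ at $\theta=\pi/4$, $\pi/2$ and $3\pi/4$. The three-point Gauss--Chebyshev rule, with weights $\pi/8$, $\pi/4$ and $\pi/8$, gives $0.2776$. The two-point rule gives $0.2774$. This quadrature enters only the benchmark values of $R_\Delta$ and $N_{\rm semi}$, and not Eqs.~(\ref{main})--(\ref{mainall}).

\end{document}
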